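# Eliminating the Magic Wand: Entailment and Best Bi-Abduction for User-Defined Inductive Predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compositional verification in separation logic must compute what is missing from a heap, and the best answer is given by a magic wand. No procedure is known that computes this answer for user-defined inductive predicates. The classical logic with wands is undecidable already for lists.

We show that wands can be eliminated in the intuitionistic (affine) logic over the standard heap model. Assertions may nest ∧, ∨, ∗, −∗ and ∀ freely, and may use ∃ for reachable locations. The predicates may be any bounded-treewidth predicates that are *tight*. This decidable condition holds for singly and doubly linked lists, skip lists, nested cyclic lists and trees with parent pointers. Every assertion is effectively equivalent to a finite disjunction of symbolic heaps over new predicates. Hence entailment is decidable and best anti-frames are computable. Tightness is exactly the condition under which best anti-frames can always be expressed. For the unrestricted bounded-treewidth fragment, we prove bi-abduction undecidable.

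## 1 Introduction

Separation logic [12,21] scales because procedures can be analysed one at a time. At a call, the analyser knows the current state A and the precondition B of the callee. It looks for an *anti-frame* M and a *frame* F with A ∗ M ⊨ B ∗ F. This is bi-abduction. Calcagno et al. [2] showed that the best anti-frame consists of the minimal heaps satisfying A −∗ (B ∗ true). They compute it for points-to formulas and use heuristics for inductive predicates.

For user-defined predicates, the complete procedures stop at entailment. Entailment between symbolic heaps is decidable in the bounded-treewidth fragment [11,17], and there are faster procedures for smaller classes [9,13]. Le and Le [13] motivate their cyclic procedure by compositional reasoning. They note that model-based procedures are not known to support it, and they leave bi-abduction to future work.

The obstacle is the wand. Adding it to classical separation logic with lists gives an undecidable logic [6]. The known remedies either change the meaning of ∗ [19], or require a guard that already describes the heap on which the wand is evaluated [17]. In bi-abduction that heap is the unknown.

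In this paper we keep the standard heaps and the standard ∗, and put no guard on wands. We use the intuitionistic reading of assertions [12], in which an assertion stays true when the heap grows. This is the reading that B ∗ true calls for. We prove that the minimal models of every assertion of our fragment AFF are the models of a computable disjunction of symbolic heaps.

The main difficulty is that a wand quantifies over infinitely many extensions, and each may use a different part of the given heap. We show that boundedly many of these parts cover all the others. The tool is the theory of important separators from parameterized algorithms. Tightness then ensures that a bounded union of overlapping parts is again inductively definable.

**Contributions.**

- We give a normal form for AFF and decide its entailment problem (Theorem 5.3).
- We compute best anti-frames, together with frames, for tight predicates (Theorem 5.4).
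- We show that tightness is decidable, and that it is necessary for best anti-frames to be expressible (Proposition 5.2, Theorem 5.5).
- We prove that bi-abduction is undecidable for the full bounded-treewidth fragment (Theorem 6.1).

These are results on computability. Entailment in AFF has no elementary algorithm, and we treat neither arithmetic data nor intuitionistic implication. Plain trees and null-terminated nested lists are not tight. For them we obtain only the weaker Proposition 6.2.

**Organization.** Sect. 2 defines AFF. Sect. 3 states the problems and the background. Sect. 4 presents the procedure and an example. Sect. 5 gives the main theorems, and Sect. 6 treats predicates that are not tight. Sect. 7 covers related work and Sect. 8 concludes. The proofs are in the Appendix.

## 2 Decidable Fragment AFF

### 2.1 Separation Logic Formulas

Fix a countably infinite set Loc, let Val = Loc ∪ {null}, and let every cell have m ≥ 1 fields. A *heap* is a finite partial map from Loc to Val^m, viewed as a set of cells. We write g ⊆ h for subheaps and ⊎ for union of heaps with disjoint domains. Let loc(h) be the set of locations allocated or stored in h. The *exits* of h are its dangling pointers:

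  ex(h) = loc(h) ∖ dom(h).

A *state* (s,h) consists of a heap and a stack s, which maps finitely many variables to Val.

**Syntax.** A term E is a variable or null. A pure formula π is a conjunction of equalities and disequalities. A *symbolic heap* has the form ∃z̄. κ ∧ π, where κ is emp or a ∗-conjunction of atoms E ↦ (Ē) and P(Ē). A *symbolic formula* is a finite disjunction of symbolic heaps. *Assertions* are

  φ ::= true | false | E = E | E ≠ E | E ↦ (Ē) | P(Ē) | φ ∧ φ | φ ∨ φ | φ ∗ φ | φ −∗ φ | ∀x. φ | ∃z̄. φ.

**Inductive definitions.** A *library* is a finite set of rules, with the usual least fixed point semantics. We call the models of a symbolic formula in this semantics its *exact models*. Every library in this paper satisfies the conditions of the bounded-treewidth fragment [11], with empty base cases allowed.

**Condition C1** (progress). A rule is either a base rule P(x̄) ⇐ emp ∧ π, or has the form

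  P(x̄) ⇐ ∃z̄. x₁ ↦ (Ē) ∗ Q₁(Ē₁) ∗ … ∗ Qₙ(Ēₙ) ∧ π.

**Condition C2** (connectivity). The first argument of each Qᵢ occurs in Ē.

**Condition C3** (establishment). In an exact model of P(x̄), every exit is the value of a parameter.

In the following examples, omitted fields are null.

```
ll(r,f)      ≡ emp ∧ r=f       ∨ ∃n.   r↦(n) ∗ ll(n,f) ∧ r≠f
dll(r,p,l,f) ≡ emp ∧ r=f ∧ p=l ∨ ∃n.   r↦(n,p) ∗ dll(n,r,l,f)
ptree(r,p)   ≡ emp ∧ r=null    ∨ ∃a,b. r↦(a,b,p) ∗ ptree(a,r) ∗ ptree(b,r)
cll(r,f)     ≡ emp ∧ r=f       ∨ ∃n,d. r↦(n,d) ∗ ll(d,r) ∗ cll(n,f) ∧ r≠f
nll(r,f)     ≡ emp ∧ r=f       ∨ ∃n,d. r↦(n,d) ∗ ll(d,null) ∗ nll(n,f) ∧ r≠f
```

### 2.2 Semantics

The constants, (dis)equalities, ∧, ∨ and the quantifiers have their usual meaning over Val. The other clauses are as follows.

- s,h ⊨ α, for a points-to or predicate atom α, iff (s,g) is an exact model of α for some g ⊆ h.
- s,h ⊨ φ ∗ ψ iff h = h₁ ⊎ h₂ with s,h₁ ⊨ φ and s,h₂ ⊨ ψ.
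- s,h ⊨ φ −∗ ψ iff s, h ⊎ g ⊨ ψ for every g disjoint from h with s,g ⊨ φ.

Assertions are preserved by enlarging the heap and by permuting Loc. So φ is determined by the set Min(φ) of its *minimal models*, those in which no proper subheap satisfies φ. A symbolic formula becomes an assertion by reading emp as true. Its models are then the extensions of its exact models.

**Definition 2.1 (Tight).** A heap h is *c-tight* if

  |ex(h ∖ g)| ≤ c · (1 + |ex(g)|) for all g ⊆ h.

A set of states is *tight* if one c works for all its heaps. A library is *tight* if Min(P(x̄)) is tight for each of its predicates P.

In words, removing a part with few dangling pointers leaves a part with few dangling pointers. The first four predicates above are tight (Lemma 5.1). The predicate nll is not: its inner lists together have no exit, and removing them leaves one exit for each nonempty inner list.

**Definition 2.2 (Anchored).** A heap is *rooted at R* if each of its cells is reachable, inside the heap, from a cell with address in R. A model of φ is *rooted* if its heap is rooted at the values of the free variables of φ. An assertion is *anchored* if, for each subformula ∃z̄. ψ, all minimal models of that subformula are rooted.

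**AFF** consists of the anchored assertions over a tight library. Only ∃ is restricted. By Theorem 5.3, the forms ∃z̄. (Δ ∧ ψ) and ∃z̄. (Δ ∗ ψ) are allowed whenever Δ makes z̄ reachable from the free variables, as x ↦ (z̄) and ll(x,z) do.

## 3 Entailment Problem & Overview

We consider two problems.

> PROBLEM: Entailment.
> INPUT: A tight library and anchored assertions φ, ψ.
> QUESTION: Does φ ⊨ ψ hold?

> PROBLEM: Best bi-abduction.
> INPUT: A tight library and anchored symbolic formulas A, B.
> OUTPUT: The best anti-frame and a frame, as symbolic formulas.

The output may use new predicates, which must again satisfy C1–C3.

### 3.1 Anti-frames and weakest preconditions

In bi-abduction, symbolic formulas are read exactly. A set M of states is an *anti-frame* if A ∗ M ⊨ B ∗ true. This holds iff every state of M satisfies the assertion A −∗ B. The *best anti-frame* is M* = Min(A −∗ B), as in [2]. Every anti-frame entails M* ∗ true, and M* is the least anti-frame with this property. A state is *consistent with A* if it has a disjoint extension satisfying A, that is, if it violates A −∗ false.

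The standard weakest preconditions [12,21] also stay inside AFF.

| Command | Precondition for Q |
|---|---|
| x := y.i | ∃z̄. y ↦ (z̄) ∧ Q[zᵢ/x] |
| y.i := E | ∃z̄. y ↦ (z̄) ∗ (y ↦ (z̄[E/zᵢ]) −∗ Q) |
| x := new(Ē) | ∀v. v ↦ (Ē) −∗ Q[v/x] |
| free(y) | ∃z̄. y ↦ (z̄) ∗ Q |
| x := call with contract (Pre, Post(v)) | Pre ∗ ∀v. (Post(v) −∗ Q[v/x]) |

A normal form for AFF therefore turns these preconditions into symbolic formulas, and decides the verification conditions of programs annotated in AFF.

### 3.2 Width and types

The *boundary* of t ⊆ h is ∂ₕ(t) = ex(t) ∪ ex(h ∖ t). A *spanning forest* of h is a rooted forest on its cells in which every parent points to its children. A *full subtree* consists of a cell and all its descendants.

**Definition 3.1 (Width, thin).** A heap has *width at most w* if it has a spanning forest with at most w trees in which every full subtree t has |∂ₕ(t)| ≤ w. It is *c-thin* if it has width at most c and is c-tight.

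A heap of width at most w has at most w exits.

We view a state as a structure with universe Val. It has a constant for null and for each variable, a unary relation for dom(h), and a binary relation for each field. A *sentence* is a monadic second-order (MSO) sentence over this signature.

For a quantifier rank r ≥ 2, the *type* of a state is the set of its true sentences of rank at most r. There are finitely many types, and one can compute a finite list of sentences that includes a definition of each. The type of a given state is computable, since unused locations beyond a threshold do not affect it. We use the Feferman–Vaught theorem for disjoint union with identification of constants [5,15] in this form.

**Theorem 3.2 (Composition [5,15]).** Let h = h₁ ⊎ … ⊎ hₙ, and let each sᵢ be the restriction of s to a fixed set of variables. Suppose that every exit of hᵢ, and every value of s allocated in hᵢ, is a value of sᵢ. Then the type of (s,h) is determined by the types of the (sᵢ,hᵢ) and the equalities among the variables and null. This remains true when (s,h) is expanded by the sets dom(hᵢ).

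## 4 Wand Elimination Procedure

### 4.1 Normalization

The first two lemmas say that symbolic formulas define exactly the MSO-definable sets of bounded width.

**Lemma 4.1.** For a symbolic formula, one can compute a sentence defining its exact models and a bound on their width.

**Lemma 4.2 (Synthesis).** Given a sentence θ and a number w, one can compute a library and a symbolic formula Δ such that:

1. every exact model of Δ satisfies θ;
2. every model of θ of width at most w is an exact model of Δ;
3. every complete unfolding of Δ is satisfiable.

One can decide whether Δ has an exact model, and compute one if it does.

The next lemma expresses quantification over extensions, provided the current heap has few exits.

**Lemma 4.3 (Small extensions).** Let α and β be sentences, where β may use a set constant G. Call g an *(α,β)-extension* of (s,h) if g is disjoint from h, (s,g) satisfies α, and (s, h ⊎ g) satisfies β with G = dom(g). Given k and w, one can compute a sentence γ such that:

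1. every model of γ has an (α,β)-extension;
2. γ holds in every state that has at most k exits and an (α,β)-extension of width at most w.

It remains to bound the width of minimal models. Below, *bounded* means bounded by a computable function of m and the numbers in the hypothesis.

**Lemma 4.4 (Closure).**

1. If h has width at most c and |∂ₕ(g)| ≤ k, then g has bounded width. The width of a disjoint union is at most the sum of the widths.
2. If h is c-thin and g ⊆ h has at most k exits, then g and h ∖ g are c′-thin for a bounded c′.
3. If two subheaps of a heap are c-thin, then their union is c′-thin for a bounded c′.

**Lemma 4.5 (Covering).** Consider a family of subheaps of one heap, each rooted at R and with at most k exits. Put K = k + |R| + 1. Then some subfamily with at most K·4^K members has the same union.

This is a form of the anti-isolation lemma for directed graphs (see [20]). It gives the central step.

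**Proposition 4.6.** Let χ = ∀x. (φ −∗ ψ) have n free variables. If all minimal models of φ and ψ are rooted and c-thin, then all minimal models of χ are rooted and c′-thin for a bounded c′.

This one form covers both −∗ and ∀, since x may be vacuous and ∀x. ψ is equivalent to ∀x. (true −∗ ψ).

The procedure computes for each subformula χ a sentence θ_χ defining its models, and a number c_χ such that its minimal models are c_χ-thin.

1. For an atom, use Lemma 4.1 and Proposition 5.2.
2. For ∧, ∨, ∗ and ∃, write the semantic clause in MSO and take the bound from Lemma 4.4(3).
3. For χ = ∀x. (φ −∗ ψ), take c_χ from Proposition 4.6. Apply Lemma 4.3 with α = θ_φ, β = ¬θ_ψ, k = c_χ and w = c_φ. Let θ_χ say that some subheap with at most c_χ exits satisfies ∀x. ¬γ.
4. At the root, apply Lemma 4.2 to c_χ and the sentence "θ_χ holds, and holds of no proper subheap".

### 4.2 Illustrative Example

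A program stores x or y in a cell a, and then calls a procedure that traverses the list found there:

  A = a ↦ (x) ∨ a ↦ (y),  B = ∃t. a ↦ (t) ∗ ll(t,null).

Let h be consistent with A, so that a is neither null nor allocated. There are two extensions to consider. One needs a list from x in h, and the other needs a list from y. A minimal h is the union of these lists, which may share a suffix. Up to the choice of auxiliary predicates, the consistent part of the best anti-frame is

  ∃z. lln(x,z,a) ∗ lln(y,z,a) ∗ lln(z,null,a) ∧ a ≠ null,

where lln(r,f,a) is ll(r,f) with r ≠ a added to the recursive rule. The obvious answer ll(x,null) ∗ ll(y,null) is sound, but it rejects every caller whose lists merge.

Now replace ll by nll. The two structures can share any number of inner lists, in any order. Their union has unbounded width, so no symbolic formula describes it. Tightness excludes this situation.

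## 5 Soundness, Completeness, and Complexity

We begin with a simple test for tightness.

**Lemma 5.1.** Let h have a spanning forest witnessing width at most w. Suppose its edges are covered by a family of simple directed cycles of h and at most d simple directed paths, with each cell on at most d members. Then h is c-tight for a c depending only on w and d.

One path suffices for ll and dll, and for skip lists of fixed height, where the lowest level serves as the forest. With parent pointers, every tree edge lies on a 2-cycle, whether or not the leaves are also linked. For cll, take the outer path and the inner cycles.

**Proposition 5.2.** Given a sentence whose models have width at most w, one can decide whether its set of models is tight, and if so compute a constant c. In particular, tightness of a library is decidable.

**Theorem 5.3 (Normal form).** Let φ be an assertion of AFF. Its minimal models are rooted and form a tight set. One can compute a library and a symbolic formula whose exact models are precisely Min(φ). Membership in AFF and entailment in AFF are decidable.

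A formula is *precise* if, for each stack, every heap contains at most one exact model of it.

**Theorem 5.4 (Best bi-abduction).** Let A and B be anchored symbolic formulas over a tight library.

1. One can compute a symbolic formula M for the best anti-frame, and one for its part consistent with A.
2. One can decide whether A ∗ M′ is satisfiable for some anti-frame M′.
3. If the exact models of A form a tight set, one can compute a symbolic formula F with A ∗ M ⊨ B ∗ F. If B is precise, F is the strongest such frame.

The hypothesis of item 3 holds for all the predicates covered by Lemma 5.1. Item 1 characterizes the tight libraries:

**Theorem 5.5 (Necessity).** Over every library that is not tight, there are quantifier-free symbolic formulas A and B whose best anti-frame is not defined by any symbolic formula over any library.

The expressive power of AFF has a price.

**Proposition 5.6 (Complexity).** There is a fixed tight library for which entailment in AFF is not elementary.

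## 6 Beyond Tight Libraries

**Theorem 6.1 (Undecidability).**

1. Entailment between anchored assertions over the library {ll, nll} is undecidable, even without −∗ and ∀.
2. Given a library and quantifier-free symbolic heaps A and B, it is undecidable whether there are symbolic heaps M and F such that A ∗ M is satisfiable and A ∗ M ⊨ B ∗ F. The same holds with true in place of F.

Item 2 relies on anti-frames of which B consumes only a part. Excluding these restores computability. Call (s,h) *consumed* if it is consistent with A and every exact model g of A disjoint from h has a subheap g′ such that h ⊎ g′ is an exact model of B.

**Proposition 6.2.** For all symbolic formulas A and B over any library, one can compute a symbolic formula defining the consumed states.

## 7 Related Work

The bounded-treewidth fragment and its translation to MSO are due to Iosif, Rogalewicz and Šimáček [11], and Lemma 4.1 is a variant of their result. Entailment in that fragment is 2-EXPTIME-complete [7,17], and adding even weak data theories makes it undecidable [8]. Cyclic procedures for subclasses appear in [9,13,23]. Lemma 4.2 adapts Courcelle's filtering theorem for graph grammars [5]. The extra work is to keep C1–C3 and to control aliasing.

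With wands but without inductive predicates or quantifiers, classical separation logic is decidable [3]. That proof bounds the size of extensions, as Lemma 4.3 does. Demri, Lozes and Mansutti [6] prove undecidability once lists are added. Their encoding uses Boolean negation, which AFF lacks. Matheja, Pagel and Zuleger [17] decide wands under guards for all bounded-treewidth predicates, and show that removing the guards gives undecidability. Theorem 6.1(2) borrows their idea of two structures laid over common cells. Theorem 6.1(1) uses an encoding familiar from data words [18].

For abduction, the closest result is that of Pagel and Zuleger [19]. They decide a logic with wands and built-in lists under a stricter ∗, and compute weakest and minimal solutions in it. The complexity of finding some solution is known for lists [10] and arrays [1]. The procedure of [14] infers user-defined shapes but is incomplete. To our knowledge, Theorem 5.4 is the first to compute the best solution of [2] for a class of user-defined predicates.

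Important separators were introduced by Marx [16], and the bound 4^K goes back to Chen, Liu and Lu [4]. The proof of Lemma 4.5 is their standard argument, included for completeness.

## 8 Conclusion

Over tight predicates, wands, universal quantifiers and overlapping conjunctions can all be compiled into symbolic heaps. This decides entailment and yields best anti-frames. Within the bounded-treewidth fragment, no larger class of libraries has expressible best anti-frames.

Three questions remain open. We do not know exactly which non-tight libraries have decidable entailment for anchored assertions. We have not determined the complexity of a single bi-abduction query. Finally, it would be useful to identify tight libraries whose normal forms are small enough to compute in practice.

## References

1. J. Brotherston, N. Gorogiannis, M. Kanovich. Biabduction (and related problems) in array separation logic. CADE 2017.
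2. C. Calcagno, D. Distefano, P. O'Hearn, H. Yang. Compositional shape analysis by means of bi-abduction. J. ACM, 2011.
3. C. Calcagno, H. Yang, P. O'Hearn. Computability and complexity results for a spatial assertion language for data structures. FSTTCS 2001.
4. J. Chen, Y. Liu, S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. Algorithmica, 2009.
5. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
6. S. Demri, É. Lozes, A. Mansutti. The effects of adding reachability predicates in quantifier-free separation logic. ACM TOCL, 2021.
7. M. Echenim, R. Iosif, N. Peltier. Entailment checking in separation logic with inductive definitions is 2-EXPTIME hard. LPAR 2020.
8. M. Echenim, N. Peltier. Two results on separation logic with theory reasoning. arXiv:2206.09389.
9. M. Echenim, N. Peltier. Tractable and intractable entailment problems in separation logic with inductively defined predicates. Fundamenta Informaticae, 2025.
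10. N. Gorogiannis, M. Kanovich, P. O'Hearn. The complexity of abduction for separated heap abstractions. SAS 2011.
11. R. Iosif, A. Rogalewicz, J. Šimáček. The tree width of separation logic with recursive definitions. CADE 2013.
12. S. Ishtiaq, P. O'Hearn. BI as an assertion language for mutable data structures. POPL 2001.
13. Q. L. Le, X.-B. D. Le. An efficient cyclic entailment procedure in a fragment of separation logic. FoSSaCS 2023.
14. Q. L. Le, C. Gherghina, S. Qin, W.-N. Chin. Shape analysis via second-order bi-abduction. CAV 2014.
15. J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. Annals of Pure and Applied Logic, 2004.
16. D. Marx. Parameterized graph separation problems. Theoretical Computer Science, 2006.
17. C. Matheja, J. Pagel, F. Zuleger. A decision procedure for guarded separation logic. ACM TOCL, 2023.
18. F. Neven, T. Schwentick, V. Vianu. Finite state machines for strings over infinite alphabets. ACM TOCL, 2004.
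19. J. Pagel, F. Zuleger. Strong-separation logic. ACM TOPLAS, 2022.
20. M. Pilipczuk, M. Wahlström. Directed multicut is W[1]-hard, even for four terminal pairs. ACM TOCT, 2018.
21. J. C. Reynolds. Separation logic: a logic for shared mutable data structures. LICS 2002.
22. L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.
23. M. Tatsuta, K. Nakazawa, D. Kimura. Completeness of cyclic proofs for symbolic heaps with inductive definitions. APLAS 2019.

# Appendix

We often use the following fact. For subheaps g and g′ of one heap,

  ex(g ∪ g′) and ex(g ∩ g′) are contained in ex(g) ∪ ex(g′).  (1)

Hence the boundary of a Boolean combination of subheaps lies in the union of their boundaries. A location is *named* if it is a value of the stack.

## A Symbolic Formulas and MSO

### A.1 Proof of Lemma 4.1

The connectives ∨, ∗ and ∃ are expressible in MSO, and widths add by Lemma 4.4(1). So it suffices to treat nonempty exact models of P(x̄).

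Such a model comes from an unfolding, which is a tree of rule instances. The instances of non-base rules correspond to the cells, and by C2 they form a spanning tree. Call two occurrences of terms *linked* if a chain of equalities and parameter passings connects them. Occurrences of one variable in one instance are linked, and so are all occurrences of null.

*Definability.* The sentence guesses a rule for each cell. For each call in that rule it guesses either a base rule, or that the call continues at the cell stored in the corresponding field. It checks that the predicates match, and that the continued calls form a tree rooted at x₁ which reaches each cell once. Being linked is a transitive closure, hence MSO-definable.

Some occurrences have a prescribed value: null, the parameters x̄, the addresses and the fields. The sentence checks two conditions.

- Linked occurrences do not have different prescribed values.
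- The two sides of a disequality are not linked to each other, nor to occurrences with the same prescribed value.

These conditions are necessary. They are sufficient because the remaining classes can take distinct fresh values.

*Width.* Giving distinct values to distinct classes yields another exact model of the same unfolding. By C3 applied to that model, every field is linked to null, to one of x̄, or to the address of a cell.

Let t be a full subtree, produced by a call with argument values v̄. By C3, ex(t) ⊆ v̄. Let ℓ ∈ ex(h ∖ t), and suppose ℓ is not a value of x̄. A field outside t that holds ℓ is linked to the address of the cell ℓ, and this cell lies in t. The chain passes through the arguments of the call, so ℓ ∈ v̄. The width is therefore at most twice the maximal arity. ∎

### A.2 Proof of Lemma 4.2

Use types of rank at least that of θ. Let ū consist of the variables of θ and w further variables, and call them *global*. We generate predicates P_τ(y,x̄,ū), with |x̄| = w, indexed by types τ over these *head variables*. Each comes with a representative state of type τ whose exits are named.

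*Construction.* A *body* is a formula

  y ↦ (z̄) ∗ P_τ₁(y₁,x̄₁,ū) ∗ … ∗ P_τₙ(yₙ,x̄ₙ,ū) ∧ π.

Here n ≤ m, the predicates have already been generated, and each yᵢ is among z̄. The variables z̄ and x̄ᵢ are existentially quantified. The formula π fixes a partition of all the variables and null into equality classes, in agreement with each τᵢ.

The points-to atom *claims* the class of y. Call i claims the classes of those of its arguments that τᵢ says are allocated. The body is *admissible* if:

- no class is claimed by two atoms;
- the class of null is not claimed;
- every class containing neither null nor a head variable is claimed.

Given an admissible body, choose a stack satisfying π. Take the cell and copies of the representatives whose unnamed locations are fresh. These heaps are disjoint. Call their union the *glued heap*, and let τ be its type over the head variables. Add the body as a rule for P_τ. If P_τ is new, make the glued heap its representative. Note that τ says a head variable is allocated iff its class is claimed.

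Repeat until no new rule appears. There are finitely many possible rules.

The disjuncts of Δ are formed in the same way, with three changes. There is no points-to atom, there are at most w calls, with the yᵢ existentially quantified, and the head variables are just ū. We keep the admissible bodies whose glued heap satisfies θ, and quantify the w extra globals.

*Item 1.* Let (s,g) be an exact model of P_τ(y,x̄,ū). We prove three claims by induction on the unfolding.

- (a) Head variables that τ says are allocated are allocated in g. Every exit of g is the value of a head variable.
- (b) A global is allocated in g only if τ says so.
- (c) If head variables are allocated in g only when τ says so, then (s,g) has type τ.

Let gᵢ be the heap of call i. By (a) for the calls, each claimed class is allocated by the atom that claims it. An exit of g is a field of the cell or an exit of some gᵢ, so it is the value of a variable. Its class is unclaimed and therefore contains a head variable. This proves (a).

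A global allocated in g either equals y or is allocated in some gᵢ. By (b) for the calls, its class is claimed in both cases. This proves (b).

For (c), suppose the value of a variable is allocated in gᵢ. Its class is claimed: by the hypothesis of (c) if it contains a head variable, and by admissibility otherwise. By disjointness, it is call i that claims it. So the value is an argument of call i, and τᵢ says it is allocated. Thus (c) applies to every call, and the hypotheses of Theorem 3.2 hold. Hence g has the type of the glued heap.

The same argument applies to a disjunct of Δ, with (b) replacing the hypothesis of (c). This gives item 1. The new rules satisfy C1 and C2 by construction, and C3 by (a).

*Item 2.* Let (s,h) satisfy θ, and fix a forest witnessing width at most w. Let the extra globals list ex(h). For a full subtree t, let y be its root and let x̄ list ∂ₕ(t). Lists are padded with null. We show by induction that t is an exact model of P_τ, where τ is its type.

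Let t₁,…,tₙ be the subtrees of the children, and form the body given by the actual values. A value of a variable that lies in dom(tᵢ) is a global, or is pointed to from outside tᵢ. Either way it is an argument of call i. A non-null value outside dom(t) is a global, an exit of t or an exit of h, so it is the value of a head variable. Hence the body is admissible, and by Theorem 3.2 its glued heap has the type of t.

Applying the same reasoning to the trees of the forest gives a disjunct of Δ.

*Item 3.* By induction, every complete unfolding of P_τ has a model of type τ: glue such models of its calls in place of the representatives. The same holds for the disjuncts of Δ. In particular, Δ has an exact model iff it has a disjunct, and the glued heap is one. ∎

### A.3 Proof of Lemma 4.3

Use types of rank at least those of α and β, over k + w additional variables. Apply Lemma 4.2 with bound w to each sentence in the list of type definitions, and pick a model whenever the resulting formula has one. Let n bound the number of cells of these models.

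Let γ say that there is an (α,β)-extension with at most n cells. This is expressible by quantifying over its addresses and fields. Item 1 is immediate.

For item 2, let g be an extension of width at most w. Name ex(h) ∪ ex(g) by the additional variables. Some picked model g′ has the same type as g. After a permutation, it has the same stack and its unnamed locations lie outside loc(h). It allocates the same named locations as g, so it is disjoint from h. It satisfies α, and its exits are named. By Theorem 3.2, h ⊎ g′ satisfies β. ∎

## B Minimal Models of Wands

### B.1 Proof of Lemma 4.4

*Item 1.* Restrict the forest of h to g. A root of the new forest is an old root or an exit of h ∖ g, so there are at most c + k trees.

A new full subtree t is an old one minus the old subtrees at certain exits of g. So |∂ₕ(t)| ≤ (k+1)c. Since g ∖ t = g ∩ (h ∖ t), fact (1) gives |∂_g(t)| ≤ (k+1)c + k.

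For h ⊎ h′, take the union of the forests. The boundary of a subtree of h gains at most the exits of h′, and symmetrically.

*Item 2.* Tightness bounds ex(h ∖ g), and hence ∂ₕ(g). So item 1 bounds the width of g. For g′ ⊆ g we have g ∖ g′ = g ∩ (h ∖ g′), which has at most k + c(1 + |ex(g′)|) exits. Thus g is thin with a bounded constant. The same argument applies to h ∖ g.

*Item 3.* Let the subheaps be h and h′. By (1), h ∩ h′ has at most 2c exits, so h′ ∖ h is thin by item 2. We may therefore assume that h and h′ are disjoint, and item 1 bounds the width.

Let g ⊆ h ⊎ h′. Then g ∩ h has at most |ex(g)| + c exits, so h ∖ g has at most c(1 + c + |ex(g)|) exits. The same holds for h′ ∖ g, and (1) completes the proof. ∎

### B.2 Proof of Lemma 4.5

Regard the heap as a directed graph on its cells, and discard the unallocated members of R. The *frontier* of a set g is

  N(g) = (R ∪ succ(g)) ∖ g.

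Its size is |R ∪ g ∪ succ(g)| − |g|, which is a submodular function of g.

Take a minimal subfamily g₁,…,gₙ with the same union. Each gᵢ has a cell vᵢ that lies in no other member. Let T = {v₁,…,vₙ}. A *region* is a set that is rooted at R and disjoint from T. It is *important* if every strictly larger region has a frontier of strictly greater size.

Let gᵢ′ consist of the cells reachable from R inside gᵢ ∖ {vᵢ}. It is a region, and vᵢ ∈ N(gᵢ′) ⊆ N(gᵢ) ∪ {vᵢ}. So |N(gᵢ′)| ≤ K. Choose a maximal region containing gᵢ′ whose frontier has size at most K. It is important, and its frontier still contains vᵢ. It thus suffices to show that at most 4^K important regions have a frontier of size at most K.

Let λ be the least frontier size of a region. We prove the bound 2^(2K−λ), for all graphs and all R, T and K, by induction on the number of vertices. If λ > K there is nothing to count.

Let g* be a maximal region with frontier size λ. Every set disjoint from T has frontier size at least λ, because its frontier contains that of its part reachable from R. By submodularity, |N(g ∪ g*)| ≤ |N(g)| for every region g. Hence every important region contains g*.

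If λ = 0, then g* contains all regions and is the only important one. Otherwise pick v ∈ N(g*).

- An important region without v has v in its frontier, and remains important when v is deleted from the graph. Then K drops by one and λ drops by at most one.
- The regions containing g₀ = g* ∪ {v}, if there are any, correspond to the regions of the graph without g₀, with N(g₀) in place of R. The correspondence preserves frontiers. By maximality of g*, the least frontier size is now at least λ + 1.

Each case contributes at most 2^(2K−λ−1) important regions. ∎

### B.3 Proof of Proposition 4.6

Fix a stack s on the free variables of χ, and let R be the set of named locations.

A *challenge* for a heap h is a pair (v,g) in which v ∈ Val and g is a minimal model of φ under s[x:=v], disjoint from h. An *answer* is a minimal model b ⊆ h ⊎ g of ψ under s[x:=v]. By monotonicity, s,h ⊨ χ iff every challenge for h has an answer. The *contacts* of a challenge are the locations in {v} ∪ ex(g). There are at most c + 1 of them.

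Suppose s,h ⊨ χ. We define subheaps ∅ = h₀ ⊆ h₁ ⊆ … of h, and put Lⱼ = R ∪ loc(hⱼ). A challenge for h is *j-local* if all its contacts in dom(h) lie in Lⱼ. For each j-local challenge fix an answer b, and call b ∩ h a *piece*. Each single cell of h with address in Lⱼ also counts as a piece. Let hⱼ₊₁ be the union of hⱼ and all these pieces.

*Claim 1. Each hⱼ is rooted at R and thin, with a constant computable from j, c, m and n.*

We use induction on j. A single cell is m-thin. Let p = b ∩ h come from a challenge (v,g). By (1), b ∩ g has at most 2c exits. Since p = b ∖ (b ∩ g), Lemma 4.4(2) shows that p is thin with a bounded constant.

Each cell of p is reached by a path in b from R ∪ {v}. The longest final segment of this path inside h starts in R or at a contact, and hence in Lⱼ. A location of Lⱼ is named, allocated in hⱼ, or pointed to from hⱼ. So for every piece p, the heap hⱼ ∪ p is rooted at R and has boundedly many exits.

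By Lemma 4.5, hⱼ₊₁ is the union of hⱼ and boundedly many pieces. Lemma 4.4(3) now proves the claim.

*Claim 2. The heap h′ = h_{c+3} satisfies χ.*

Let (v,g) be a challenge for h′. It need not be a challenge for h. The c + 2 sets Lⱼ₊₁ ∖ Lⱼ, for 0 ≤ j ≤ c + 1, are disjoint. Choose j so that this set contains no contact.

Let σ be a permutation that fixes Lⱼ₊₁ pointwise and moves all other locations of {v} ∪ loc(g) outside loc(h). Every cell of h with address in Lⱼ₊₁ belongs to hⱼ₊₂ ⊆ h′, so g does not allocate it. Hence σg is disjoint from h, and (σv, σg) is a challenge for h. Its contacts in dom(h) are contacts of (v,g) in Lⱼ₊₁, and these lie in Lⱼ. So this challenge is j-local.

Its chosen answer b is therefore contained in hⱼ₊₁ ⊎ σg. The permutation σ fixes s and hⱼ₊₁. Hence σ⁻¹b ⊆ h′ ⊎ g is an answer to (v,g).

If h is minimal, Claim 2 gives h = h′, and Claim 1 gives the proposition. ∎

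## C Tightness

### C.1 Proof of Lemma 5.1

Let g ⊆ h have k exits. At most k forest edges leave g. Consider a forest edge that enters g, and follow a member of the family through it. That member either leaves g at an exit, or is a path that ends first. Different entering edges on one member give different outcomes, and each exit lies on at most d members. So at most d(k+1) forest edges enter g.

Thus g is a Boolean combination of at most w + k + d(k+1) full subtrees. By (1), |ex(h ∖ g)| ≤ w(w + k + d(k+1)). ∎

### C.2 Proof of Proposition 5.2

Let e be the supremum of |ex(h ∖ g)| over all models h and all g ⊆ h with at most 2w exits. We first show that *the set of models is tight iff e is finite*. One direction is immediate.

Suppose e is finite, and let g ⊆ h have k exits. Mark the cells of h at these exits, and close the marked set under lowest common ancestors. This gives at most 2k marked cells. Removing them leaves at most w + 2km components of the forest.

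Each component t is a full subtree minus at most one full subtree, so |ex(t)| ≤ 2w. No exit of g lies in t, so ex(g ∩ t) ⊆ ex(t). Hence t ∖ g = t ∩ (h ∖ (g ∩ t)) has at most 2w + e exits. Altogether

  |ex(h ∖ g)| ≤ (w + 2km)(2w + e) + 2km,

which is linear in k.

It remains to decide whether e is finite and to bound it. Apart from at most w exits of h, the exits of h ∖ g are the cells of g pointed to from h ∖ g. Add a field that holds null or the cell's own address, and use it as a flag. This does not change the width. A sentence can say that the underlying state is a model, and that the flagged cells are those just described for some g with at most 2w exits.

Apply Lemma 4.2. Each rule determines whether its cell is flagged, and every complete unfolding is satisfiable. So the possible numbers of flags are the word lengths of a computable context-free language. Finiteness of this language is decidable, and if it is finite its longest word is computable.

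For a library, Lemma 4.1 supplies a sentence and a width bound for each Min(P(x̄)). ∎

## D Proofs of the Main Theorems

### D.1 Proof of Theorem 5.3

We show by induction that θ_χ defines the models of χ, and that its minimal models are rooted and c_χ-thin.

A minimal model of a pure atom has an empty heap. A minimal model of a spatial atom is an exact model. It is rooted by C1 and C2, and thin by Lemma 4.1 and Proposition 5.2.

A minimal model of φ ∧ ψ or φ ∗ ψ is a union of minimal models of φ and ψ, so Lemma 4.4(3) applies. A minimal model of φ ∨ ψ is a minimal model of φ or of ψ. A minimal model of ∃z̄. ψ is a minimal model of ψ for some values of z̄. So it is thin, and it is rooted because the assertion is anchored.

Let χ = ∀x. (φ −∗ ψ). Proposition 4.6 gives rootedness and c_χ. If h satisfies χ, it contains a minimal model. That model has at most c_χ exits, and it satisfies ∀x. ¬γ by Lemma 4.3(1).

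Conversely, suppose a heap with at most c_χ exits violates χ. Then it has an unanswered challenge, whose heap has width at most c_φ. By Lemma 4.3(2) it satisfies γ for some value of x. Together with monotonicity, this shows that θ_χ implies χ.

Lemma 4.2 now gives the normal form. Next, φ ⊨ ψ fails iff some minimal model of φ satisfies ¬θ_ψ. This is an MSO condition whose models have bounded width, so Lemma 4.2 decides it. Rootedness is also MSO-definable, so the same test checks anchoredness at each ∃, from the inside out. ∎

### D.2 Proof of Theorem 5.4

The formula M is the normal form of A −∗ B. For its consistent part, conjoin the negation of the sentence for A −∗ false before applying Lemma 4.2. Subheaps of consistent heaps are consistent. So item 2 asks whether this part is nonempty, which Lemma 4.2 decides.

For item 3, consider the states (s,f) such that f ⊎ b is an exact model of A ∗ M for some exact model b of B. The exact models of A ∗ M are thin with a computable constant, by Lemma 4.1, Proposition 5.2 and Lemma 4.4(3). The heap b has boundedly many exits. By Lemma 4.4(2), f has width at most some computable k.

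Apply Lemma 4.3 with α and β defining the exact models of B and A ∗ M. The states under consideration are those that have at most k exits and satisfy γ. Lemma 4.2 gives a formula F for them.

Every exact model of A ∗ M contains an exact model of B, so A ∗ M ⊨ B ∗ F. If B is precise, this submodel is unique, so every frame contains all the states of F. ∎

### D.3 Proof of Theorem 5.5

Let Min(P(x̄)) have width at most w and fail to be tight. By C.2, there are minimal models (s,h₀) and subheaps g ⊆ h₀ with at most 2w exits for which |ex(h₀ ∖ g)| is arbitrarily large.

Write h₀ = g ⊎ d ⊎ u, where d consists of the cells at exits of g. Passing to a subfamily, we may assume that d always has the same number k ≤ 2w of cells.

Let D and D′ be ∗-conjunctions of k points-to atoms over fresh variables. Put T₀ = a ↦ (null) and T₁ = a ↦ (a), and define

  A = (T₀ ∗ D) ∨ (T₁ ∗ D′),  B = (T₀ ∗ P(x̄)) ∨ (T₁ ∗ P(x̄′)).

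Let σ swap dom(u) with fresh locations. Since g has no pointer into u, we have σg = g. Extend s so that D describes d, D′ describes σd, x̄′ has the values σ(s(x̄)), and a is fresh. Put

  h = g ⊎ u ⊎ σu.

Both exact models of A are disjoint from h. Since h ⊎ d contains h₀ and h ⊎ σd contains σh₀, the heap h satisfies A −∗ B.

It is also minimal. Suppose h′ ⊆ h satisfies A −∗ B. Then h′ ⊎ d contains an exact model of P(x̄). This model is reachable from s(x₁), so it lies in h₀, and by minimality it equals h₀. Hence g ⊎ u ⊆ h′. Symmetrically, σu ⊆ h′.

Finally, let a forest witness that h has width at most w′. There are no pointers between u and σu, and none from g to either. So no tree meets both u and σu. A cell of g pointed to from u is also pointed to from σu, and therefore lies in the boundary of its own tree. Hence there are at most w′² such cells.

But there are at least |ex(h₀ ∖ g)| − w − km of them. So the best anti-frame has unbounded width, and by Lemma 4.1 no symbolic formula defines it. ∎

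### D.4 Proof of Proposition 5.6

Use the following predicates, with one recursive rule for each E ∈ {null, r}. They are tight by Lemma 5.1.

```
seg(r,f)   ≡ emp ∧ r=f    ∨ ∃n. r↦(n,E) ∗ seg(n,f)   ∧ r≠f
avoid(r,z) ≡ emp ∧ r=null ∨ ∃n. r↦(n,E) ∗ avoid(n,z) ∧ r≠z
```

A model of seg(x,null) spells a binary word. Take a first-order sentence about words, with order and letter tests. Remove its negations, using ≠ and the fact that the order is linear. Then translate it as follows.

- z ≤ z′ becomes seg(z,z′).
- The two letter tests become ∃n. z ↦ (n,null) and ∃n. z ↦ (n,z).
- ∃z. ψ becomes ∃z. seg(x,z) ∧ z ≠ null ∧ ψ.
- ∀z. ψ becomes ∀z. avoid(x,z) ∨ ψ.

The result is anchored. It is entailed by seg(x,null) iff the sentence holds in all finite words. That problem is not elementary [22]. ∎

## E Proofs for Sect. 6

Both parts of Theorem 6.1 reduce from Post's correspondence problem. An instance is a finite family of pairs (uᵢ,vᵢ) of nonempty words. A solution is a nonempty index word I with u(I) = v(I).

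### E.1 Proof of Theorem 6.1(1)

Number the indices and letters by distinct integers 1,…,q. A heap satisfying nll(x,null) contains a unique exact model of it, which we call the x-structure. It spells the sequence of the lengths of its inner lists. In such a heap, nll(x,z) holds iff z is null or an outer cell of the x-structure. Call the first cell of an inner list its *head*.

Let Err be the disjunction of the following conditions.

1. The word of x is not a nonempty sequence of blocks i·uᵢ, or the word of y is not a nonempty sequence of blocks i·vᵢ. For x, this means that the word is empty, or starts with a non-index, or has an index i not followed by uᵢ and then an index or the end. Each case is a finite disjunction of points-to patterns placed at x, or at some z with nll(x,z). Lengths above q are recognized from q + 1 cells.
2. A head of one structure is not a cell of the other. For x this is ∃z,n,d,e. nll(x,z) ∧ z ↦ (n,d) ∧ (d ↦ (e) ∗ nll(y,null)).
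3. Two heads d and d′, both letters or both indices, occur in opposite orders in the two structures. The order in x is expressed by nll(x,z) ∧ z ↦ (n,d) ∧ nll(n,z′) ∧ z′ ↦ (n′,d′), and likewise for y.

All quantified locations are reachable from x or y, so Err is anchored. We claim that nll(x,null) ∧ nll(y,null) ⊨ Err fails iff the instance has a solution.

Given a solution, build the two structures so that corresponding indices, and corresponding letters, share their inner lists. This heap violates Err.

Conversely, take a countermodel and a head d of x. It is a cell of the y-structure. It is an inner cell there, because all inner lists are nonempty and so outer cells have a non-null second field.

Suppose d is not a head of y. Then an inner cell e of y points to it. By symmetry, the head of the list of e is an inner cell of x, and hence so is e. But no inner cell of x points to a head of x, a contradiction.

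So the two structures have the same heads. This gives a symbol-preserving bijection between positions. It preserves the order of the indices and the order of the letters, since condition 3 fails. Hence the common index word is a solution. ∎

### E.2 Proof of Theorem 6.1(2)

Cells have three pointer fields and a tag from a finite set, written after a semicolon. The tag is stored in further fields, each holding null or the cell's own address.

In the rules below, i ranges over indices, b over letters, t over both, and bw over the nonempty suffixes of the words uᵢ.

```
C_t(p,p')   ⇐ p↦(p',null,null; t)
U(x,p,q)    ⇐ ∃x',p'. x↦(x',p,q; #) ∗ C_i(p,p') ∗ U_{u_i}(x',p',q)
U_bw(x,p,q) ⇐ ∃x',q'. x↦(x',p,q; #) ∗ C_b(q,q') ∗ U_w(x',p,q')
```

The predicate U_ε has the rules of U and the base rule emp ∧ x = p = q = null. An exact model of U(x,p,q) consists of:

- a list at p spelling a nonempty index word I;
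- a list at q spelling u(I);
- a spine at x of |I| + |u(I)| cells tagged #.

Define V in the same way from the words vᵢ. Let A and B be the atoms defined by

```
A(a,x,y)     ≡ a↦(x,y,null; 0) ∨ a↦(x,y,null; 1)
B(a,x,y,p,q) ≡ a↦(x,y,null; 0) ∗ U(x,p,q) ∨ a↦(x,y,null; 1) ∗ V(y,p,q)
```

Conditions C1–C3 hold.

Suppose A ∗ M is satisfiable and entails B ∗ true. Some model h of M is consistent with A. Extending it by each of the two cells shows that h contains exact models of both U(x,p,q) and V(y,p,q). The lists at p and q are unique, so u(I) = v(I).

Conversely, let I be a solution. Let M describe the two lists and both spines by points-to atoms. The spines have the same length n. Let F say that there are exactly n cells, all tagged #, with addresses and pointers existentially quantified. Then A ∗ M is satisfiable and entails B ∗ F. ∎

### E.3 Proof of Proposition 6.2

Let (s,h) be consumed. Choose an exact model g of A disjoint from h, with its unnamed locations outside loc(h). Let b = h ⊎ g′ be the corresponding exact model of B.

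Only named locations occur in both h and g′. So every member of ∂_b(h) is named or is an exit of b. By Lemmas 4.1 and 4.4(1), h has width at most some computable k.

Let α define the exact models of A. Let β say that no subheap containing all cells outside G is an exact model of B. A state is consumed iff it has at most k exits, has an (α,true)-extension, and has no (α,β)-extension. Since the exact models of A have bounded width, Lemma 4.3 expresses this by a sentence. Lemma 4.2 then gives the symbolic formula. ∎
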